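\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\bproof}{\par\noindent{\bf Proof.\enspace}}
\newcommand{\eproof}{\hfill$\bullet$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sm}{\setminus}

\title{Radically solvable log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A hierarchical log-linear model prescribes which sets of categorical
variables may interact. We call it radically solvable if its maximum
likelihood estimate can be obtained from a generic contingency table
by arithmetic and the extraction of roots. We determine all such
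models: they are the ones which can be glued together, along common
faces, from saturated models and stratified copies of Bartlett's
$2\times2\times2$ model. We compute their Galois groups, and show
that for every other model the estimate cannot be written in radicals
for almost all integer tables.
\end{abstract}

\section{Introduction}

Observations on several categorical variables are usually recorded in
a contingency table, and the standard way to analyse such a table is
to fit a hierarchical log-linear model \cite{Hab,Lau}. The model is
given by a simplicial complex which has a vertex for each variable
and a face for each set of variables that are allowed to interact.
Discrete graphical models, Ising models and logistic regression on
categorical predictors are all special cases. The fitted table, or
maximum likelihood estimate, is the unique table in the model which
has the same margin as the data on every face. It solves a system of
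polynomial equations and is normally found by iteration.

Sometimes the estimate has a closed form. For two independent
variables, each fitted entry is a row total times a column total
divided by the grand total. There is a similar rational formula for
every {\em decomposable} model, i.e.\ whenever the faces are the
cliques of a chordal graph. The simplest model which is not
decomposable has three binary variables that may interact in pairs,
but not all together. Bartlett \cite{Bar} observed in 1935 that its
estimate is obtained by solving a cubic equation, so it too has a
closed form. This raises the problem of deciding which models have an
estimate that can be expressed in radicals.

Earlier work has been concerned mainly with rational formulae.
Geiger, Meek and Sturmfels \cite[Theorem 4.4]{GMS} proved that a
discrete graphical model has a rational estimate only if its graph is
chordal, and the Gaussian analogue is proved in \cite{ADMV}. They
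also used computer algebra to exhibit one table for which theestimate in the binary four-cycle model leads to an unsolvable
quintic. More recently Duff \cite{Du} has proposed the Galois group
as a measure of the difficulty of an estimation problem. As far as we
know, the radically solvable hierarchical models have not been
characterised before. Bartlett's model shows that the answer must
differ from the one for rational formulae.

We will solve this problem for all complexes and all numbers of
levels. The answer is that Bartlett's cubic is the only irrationality
which ever occurs in a formula by radicals. More precisely, a model
is radically solvable if and only if its graph is chordal and every
maximal clique which is not a face contains exactly one minimal
non-face, this being a set of three binary variables which lies in no
other maximal clique.

Our approach is the one that Jackson and Owen \cite{JO} developed for
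the distance equations of a planar framework. They replace a generic
instance by a field extension which depends only on the underlying
graph, pass to a part of the system by treating the remaining
quantities as indeterminates, and assemble the solvable instances
along small separators. We show in Lemma \ref{generic} that a model
determines a field extension in the same way. A part of a model
cannot in general be isolated directly, but Lemma \ref{face} shows
that it can be isolated after a degeneration. This implies that
solvability of the Galois group is inherited by minors. We find three
minimal obstructions in Section \ref{obstructions}, and use them in
Theorem \ref{main} to show that the radically solvable models form a
recursively defined family $\F$. Theorem \ref{group} determines the
Galois group of each model in $\F$. No computer calculations are
needed.

\section{Definitions and Notation}

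A {\em complex} $\Delta$ on a finite set $V$ is a family of subsets
of $V$, called {\em faces}, which contains all singletons and is
closed under taking subsets. Its {\em graph} has vertex set $V$ and
the two-element faces as its edges. The complex {\em induced} on
$V'\subseteq V$ consists of the faces contained in $V'$. The {\em
link} of $v\in V$ is the complex on the neighbours of $v$ whose faces
are the sets $F$ with $F\cup\{v\}\in\Delta$. A {\em gap} is a minimal
non-face with at least three vertices. Thus every gap is a clique of
the graph, and a clique is a face if and only if it contains no gap.
A graph is {\em chordal} if it has no induced cycle of length four or
more.

A {\em model} is a pair $M=(\Delta,r)$, where $r$ assigns a number of
{\em levels} $r_v\geq2$ to each vertex, or {\em variable}, $v\in V$.
We say that $v$ is {\em binary} if $r_v=2$. The model is {\em
saturated} if $V\in\Delta$, and {\em decomposable} if its graph is
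chordal and it has no gaps. Its set of {\em cells} is
$R=\prod_{v\in V}\{0,1,\ldots,r_v-1\}$, and a {\em table} is a map
$p:R\to\C$. For $F\subseteq V$ we write $i_F$ for the restriction of
a cell $i$ to $F$, and $p_F$ for the {\em margin} obtained by summing
$p$ over the variables outside $F$. Let $U_M\subseteq\Q^R$ be the
space spanned by the functions which depend only on $i_F$ for some
$F\in\Delta$. Put $\langle g,p\rangle=\sum_{i\in R}g(i)p(i)$. Two
tables have the same margin on every face if and only if their
difference is orthogonal to $U_M$.

It will be convenient to work a little more generally. A {\em design}
is a pair $(R,U)$, where $R$ is a finite set and $U$ is a subspace of
$\Q^R$ which contains the constant functions. We identify the model
$M$ with the design $(R,U_M)$. By Birch's theorem, see
\cite{Bir,Hab}, for each positive table $u$ there is a unique
positive table $\hat u$ such that
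$$\log\hat u\in U\otimes\R\qquad\mbox{and}\qquad
\langle g,\hat u\rangle=\langle g,u\rangle\ \mbox{ for all }g\in U.$$
This is the maximum likelihood {\em estimate} for $u$. A positive
table is {\em generic} if its entries are algebraically independent
over $\Q$.

A field extension $L:K$ is {\em radically solvable} if $L$ lies in a
field obtained from $K$ by successively adjoining finitely many
radicals, and {\em quadratically solvable} if square roots suffice.
We say that a design is radically, respectively quadratically,
solvable if $\Q(u,\hat u):\Q(u)$ has this property for generic $u$.
We will see that the choice of $u$ does not matter.

Three sequences of models will be needed.
\begin{itemize}
\item $B_k$, $k\geq3$, has $k$ binary variables, and $V$ is its only
non-face.
\item $T_k$, $k\geq2$, has three variables with $2$, $2$ and $k$
levels, and $V$ is its only non-face.
\item $C_k$, $k\geq4$, has $k$ binary variables, and its maximal
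faces are the edges of a cycle.
\end{itemize}
{\em Bartlett's model} is $B_3=T_2$.

\section{Field extensions and algebraic varieties}

All fields have characteristic zero. For a finite extension $L:K$ we
use $\Gamma(L:K)$ to denote the Galois group of a normal closure of
$L$ over $K$. A group is {\em involved} in a group $\Gamma$ if it is
isomorphic to a quotient of a subgroup of $\Gamma$. This relation is
transitive, and every group involved in a solvable group, or in a
2-group, is again of that kind. We denote the symmetric and
alternating groups by $\Sym(d)$ and $\Alt(d)$.

The following facts are standard. Parts (a) and (c) are the tools
used in \cite[Section 3]{JO}.

\begin{lem}\label{fields}
Let $L:K$ be a finite field extension.\\
(a) $L:K$ is radically, respectively quadratically, solvable if and
only if $\Gamma(L:K)$ is a solvable group, respectively a
$2$-group.\\
(b) If $K\subseteq L'\subseteq L$ then $\Gamma(L':K)$ is a quotient
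of $\Gamma(L:K)$.\\
(c) If $Y$ is a vector of indeterminates over $L$ then
$\Gamma(L(Y):K(Y))$ is isomorphic to $\Gamma(L:K)$.
\end{lem}

Let $\pi$ be a generically finite morphism from an irreducible
complex variety $X$, and let $X'$ be the closure of its image. We put
$\Gamma(\pi)=\Gamma(\C(X):\C(X'))$. This is also the monodromy group
of $\pi$, see \cite{Har}. Our next result allows us to bound it from
below by restricting to a subvariety.

\begin{lem}\label{special}
Let $\pi:X\to X'$ be a morphism between smooth irreducible complex
varieties of the same dimension. Let $Z$ be an irreducible subvariety
of $X$ which contains a point at which the Jacobian of $\pi$ is
non-singular. Then $\Gamma(\pi|_Z)$ is involved in $\Gamma(\pi)$.
\end{lem}
\bproof
Let $Z'$ be the closure of $\pi(Z)$ and $A$ be the local ring of $X'$
along $Z'$. Then $A$ is integrally closed and has residue field
$\C(Z')$. Let $N$ be a normal closure of $\C(X)$ over $\C(X')$, and
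let $A_1$ and $A_2$ be the integral closures of $A$ in $\C(X)$ and
$N$. The map $\pi$ is \'etale, and hence quasi-finite, at the generic
point of $Z$. By Zariski's Main Theorem, the local ring of $X$ along
$Z$ is the localisation of $A_1$ at a maximal ideal
$\mathfrak m_1$. Choose a maximal ideal $\mathfrak m_2$ of $A_2$
lying over $\mathfrak m_1$. Then $A_2/\mathfrak m_2$ is a normal
extension of $\C(Z')$, and the stabiliser of $\mathfrak m_2$ in
$\Gamma(\pi)$ maps onto its Galois group, see
\cite[Chapter VII, \S2]{Lang}. Since $A_2/\mathfrak m_2$ contains
$A_1/\mathfrak m_1=\C(Z)$, we can apply Lemma \ref{fields}(b).
\eproof

We also need the classical theorem on the monodromy of the hyperplane
sections of a curve.

\begin{thm}{\rm\cite[Chapter III, \S1]{ACGH}}\label{uniform}
Let $C$ be an irreducible curve of degree $d$ in a complex projective
space. Then the projection $(z,H)\mapsto H$, from the variety of
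pairs consisting of a hyperplane $H$ and a point $z\in C\cap H$, has
monodromy group $\Sym(d)$.
\end{thm}

\section{The Galois group of a model}

Let $(R,U)$ be a design and $g_1,\ldots,g_n$ be a basis of $U$. Let
$X$ be the set of tables $\exp(\sum_l\theta_lg_l)$ with
$\theta\in\C^n$. This is an $n$-dimensional subtorus of $(\C^*)^R$,
and is defined over $\Q$ by the equations $\prod_ip(i)^{b(i)}=1$,
where $b$ runs through the integer vectors orthogonal to $U$. Define
$\pi:X\to\C^n$ by
$$\pi(p)=(\langle g_1,p\rangle,\ldots,\langle g_n,p\rangle).$$
We use the same formula to define $\pi(u)$ for an arbitrary table
$u$. In the local coordinates $\theta$, the Jacobian of $\pi$ has
entries $\sum_ig_j(i)g_l(i)p(i)$, so it is positive definite at every
positive table in $X$. Hence $\pi$ is dominant and generically
finite. We call $\Gamma(R,U)=\Gamma(\pi)$ the {\em Galois group} of
the design, and write $\Gamma(M)$ when the design is a model $M$.
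Lemma \ref{special} now gives the following.

\begin{lem}\label{positive}
If an irreducible subvariety $Z$ of $X$ contains a positive table,
then $\Gamma(\pi|_Z)$ is involved in $\Gamma(R,U)$.
\end{lem}

We next relate this group to the estimate. Let
$$W=\{(u,p)\in\C^R\times X\,:\,\pi(u)=\pi(p)\},$$
and let $\rho:W\to\C^R$ be the projection onto the first factor.

\begin{lem}\label{generic}
The variety $W$ is irreducible and $\Gamma(\rho)$ is isomorphic to
$\Gamma(R,U)$. For every generic table $u$, the extension
$\Q(u,\hat u):\Q(u)$ is isomorphic to $\Q(W):\Q(\rho)$, and its
Galois group has a subgroup isomorphic to $\Gamma(R,U)$.
\end{lem}
\bproof
Extend $g_1,\ldots,g_n$ to a basis of $\Q^R$, and let $Y$ be the
vector of inner products of $u$ with the new basis elements. Then
$(u,p)\mapsto(p,Y)$ identifies $W$ with $X\times\C^{|R|-n}$, and
$\rho$ with the map $(p,Y)\mapsto(\pi(p),Y)$. The first assertion now
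follows from Lemma \ref{fields}(c).

If $u$ is generic then $(u,\hat u)$ is a point of $W$ whose
coordinates have transcendence degree $|R|=\dim W$ over $\Q$. Hence
evaluation at this point is an isomorphism from $\Q(W)$ to
$\Q(u,\hat u)$, and it maps $\Q(\rho)$ onto $\Q(u)$. Finally,
$\C(W)$ is the compositum of $\Q(W)$ and $\C(\rho)$, so
$\Gamma(\rho)$ embeds in $\Gamma(\Q(W):\Q(\rho))$.
\eproof

Thus radical and quadratic solvability depend only on the design.
Furthermore, the Galois group of a radically solvable design is
solvable, and that of a quadratically solvable design is a 2-group.

\section{Minors}

Data supported on a face of the polytope of margins were used in
\cite{GMS}, and it is shown in \cite{AOW} that the number of complex
solutions of the likelihood equations cannot increase on passing to
such a face. We need a version for Galois groups which also gives
information about the cells outside the face.

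\begin{lem}\label{face}
Let $(R,U)$ be a design and $w\in U$ be a non-constant function with
values in $\{0,1\}$. Put $R_0=w^{-1}(0)$, $R_1=w^{-1}(1)$,
$$U_0=\{g|_{R_0}\,:\,g\in U\}\quad\mbox{and}\quad
U_1=\{g|_{R_1}\,:\,g\in U,\ g|_{R_0}=0\}.$$
Then $\Gamma(R_0,U_0)$ and $\Gamma(R_1,U_1)$ are both involved in
$\Gamma(R,U)$.
\end{lem}
\bproof
Both pairs are designs, since $1$ and $w$ belong to $U$. Let $X_0$
and $X_1$ be their tori. Choose the basis of $U$ so that
$g_{k+1},\ldots,g_n$ span the functions which vanish on $R_0$. Then
$g_1,\ldots,g_k$ restrict to a basis of $U_0$, and
$g_{k+1},\ldots,g_n$ restrict to a basis of $U_1$. For $p\in X$ and
$t\in\C$ put
$$\phi_j(p,t)=\begin{cases}
\sum_{i\in R_0}g_j(i)p(i)+t\sum_{i\in R_1}g_j(i)p(i)
&\mbox{if }j\leq k,\\[1mm]
\sum_{i\in R_1}g_j(i)p(i)&\mbox{if }j>k,
\end{cases}$$
and define $\Phi:X\times\C\to\C^{n+1}$ by
$\Phi=(\phi_1,\ldots,\phi_n,t)$.

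Since $w\in U$, multiplication by the table $t^w$ is an automorphism
of $X$ for each $t\neq0$. We have
$$\pi(t^wp)=(\phi_1,\ldots,\phi_k,t\phi_{k+1},\ldots,t\phi_n).$$
Hence $\C(X)(t):\C(\Phi)$ is isomorphic to $\C(X)(t):\C(\pi)(t)$, and
$\Gamma(\Phi)\cong\Gamma(R,U)$ by Lemma \ref{fields}(c).

Let ${\bf1}$ be the table with all entries equal to one. At the point
$({\bf1},0)$ we have
$\partial\phi_j/\partial\theta_l=\sum_{i\in R_0}g_j(i)g_l(i)$ when
$j\leq k$, and this is zero if $l>k$. The Jacobian of $\Phi$ at this
point is therefore block triangular. Its diagonal blocks are the Gram
matrices of our bases for $U_0$ and $U_1$, together with a single
entry $1$ for $t$. Thus it is non-singular, and we may apply Lemma
\ref{special} to any irreducible subvariety through $({\bf1},0)$.

First take the subvariety of points $(\exp(\sum_{l>k}\theta_lg_l),0)$.
It is a copy of $X_1$ on which $\phi_1,\ldots,\phi_k$ are constant
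and $(\phi_{k+1},\ldots,\phi_n)$ is the map $\pi$ of the design
$(R_1,U_1)$. Hence $\Gamma(R_1,U_1)$ is involved in $\Gamma(R,U)$.

Next take the subvariety $X\times\{0\}$, and consider the $\phi_j$ as
functions on $X$ by putting $t=0$. They are algebraically
independent, and $\Gamma(\C(X):\C(\phi_1,\ldots,\phi_n))$ is involved
in $\Gamma(R,U)$. Restriction to $R_0$ maps $X$ onto $X_0$, so
$L=\C(X_0)$ is a subfield of $\C(X)$. It is a finite extension of
$K=\C(\phi_1,\ldots,\phi_k)$, and $\Gamma(L:K)=\Gamma(R_0,U_0)$. The
components of $Y=(\phi_{k+1},\ldots,\phi_n)$ are algebraically
independent over $K$, and hence over $L$. Since
$K(Y)\subseteq L(Y)\subseteq\C(X)$, parts (b) and (c) of Lemma
\ref{fields} imply that $\Gamma(R_0,U_0)$ is involved in
$\Gamma(R,U)$.
\eproof

A {\em minor} of a model is any model which can be obtained from it
by a sequence of the following operations.\footnote{Deletions and
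links were used in a similar way by Bernstein and Sullivant \cite{BS}
in their study of unimodular hierarchical models.}
\begin{enumerate}
\item[(i)] Remove a level from a variable, and delete the variable if
only one level remains.
\item[(ii)] Replace the complex by the link of a vertex.
\item[(iii)] Contract an edge between two binary variables, i.e.\
identify them and replace each face by its image.
\end{enumerate}
In particular, the model induced on any subset of the variables is a
minor.

\begin{cor}\label{minor}
If $M'$ is a minor of $M$ then $\Gamma(M')$ is involved in
$\Gamma(M)$.
\end{cor}
\bproof
We apply Lemma \ref{face}. For (i), let $w$ be the indicator function
of the level to be removed. For (iii), let $w=i_a+i_b-2i_ai_b$, where
$ab$ is the contracted edge. In both cases $M'=(R_0,U_0)$.

For (ii), we may use (i) to assume that the chosen vertex $v$ is
binary and adjacent to all other vertices. Then $U_M$ consists of the
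functions $g+i_vh$, where $g$ belongs to the space of the model
induced on $V\sm\{v\}$ and $h$ belongs to the space of the link.
Taking $w=i_v$ gives $M'=(R_1,U_1)$.
\eproof

\section{Models with non-solvable Galois groups}\label{obstructions}

We now consider the models $B_k$, $T_k$ and $C_4$. In each case we
apply Lemma \ref{positive} to a suitably chosen family of tables.

Given a cell $i$ of $B_k$, put $\epsilon(i)=(-1)^{\sum_vi_v}$, and
call $i$ {\em even} or {\em odd} according as $\epsilon(i)$ is $1$ or
$-1$. The orthogonal complement of $U_{B_k}$ is spanned by
$\epsilon$. Hence every $(u,p)\in W$ has $p=u+t\epsilon$, where $t$
is a root of
\begin{equation}\label{cubic}
f_u(t)=\prod_{i\ {\rm even}}(u(i)+t)-\prod_{i\ {\rm odd}}(u(i)-t).
\end{equation}
Each product has an even number $m=2^{k-1}$ of factors, so $f_u$ has
degree $m-1$. When $k=3$ this is {\em Bartlett's cubic}.

\begin{lem}\label{B}
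$\Gamma(B_k)\cong\Sym(2^{k-1}-1)$ for all $k\geq3$.
\end{lem}
\bproof
By Lemma \ref{generic} and the above remarks, $\Gamma(B_k)$ embeds in
$\Sym(m-1)$. It will suffice to show that $\Sym(m-1)$ is involved in
$\Gamma(B_k)$.

Let $u_{a,b}$ be the table with entry $a$ in one fixed even cell, $b$
in one fixed odd cell, and $1$ in all other cells. Let $Z$ be the set
of tables $u_{a,b}+t\epsilon$ which belong to $X$. Writing
$P=(1+t)^{m-1}$ and $Q=(1-t)^{m-1}$, the equation for $X$ becomes
$$aP-bQ+t(P+Q)=0.$$
This determines $a$ from $b$ and $t$, so $Z$ is irreducible. It also
contains ${\bf1}$. We have $\pi(u_{a,b}+t\epsilon)=\pi(u_{a,b})$,
which is an injective affine function of $(a,b)$. Thus $\pi|_Z$ is
birationally equivalent to the family of line sections of the plane
curve parametrised by
$$t\mapsto(P:Q:t(P+Q)).$$
We can recover $t$ from its image, so this parametrisation is
birational. The three polynomials have no common zero, and all have
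degree $m-1$ since $m-1$ is odd. Hence the curve has degree $m-1$,
and the lemma follows from Theorem \ref{uniform} and Lemma
\ref{positive}.
\eproof

\begin{lem}\label{T}
$\Sym(2^k-1)$ is involved in $\Gamma(T_k)$ for all $k\geq2$.
\end{lem}
\bproof
We view a table as a sequence of $2\times2$ layers, indexed by
$s=1,\ldots,k$. A table with non-zero entries belongs to $X$ if the
odds ratio $p_{00}p_{11}/p_{01}p_{10}$ has the same value $\theta$ in
every layer, since it can then be written as
$\alpha(i,s)\beta(j,s)\theta^{ij}$. Let $Z$ be the set of such tables
in which layer $s$ has the form
$$\lambda_s\begin{pmatrix}x_s&1-x_s\\1-x_s&s+x_s\end{pmatrix}.$$
The condition on the odds ratios is that
\begin{equation}\label{layer}
(1-\theta)x_s^2+(s+2\theta)x_s-\theta=0\qquad(1\leq s\leq k).
\end{equation}
The discriminants $s^2+4(s+1)\theta$ of these quadratics are linear
in $\theta$ and have distinct zeros. Hence
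$\C(\theta)(x_1,\ldots,x_k)$ has degree $2^k$ over $\C(\theta)$. As
$\theta$ is a rational function of $x_1$, the points
$(x_1,\ldots,x_k)$ trace out an irreducible curve $C\subset\C^k$
which has this function field. It follows that $Z$ is irreducible. It
contains the positive table given by $\theta=1$, $x_s=1/(s+2)$ and
$\lambda_s=1$.

Both roots of (\ref{layer}) are finite when $\theta\neq1$, and both
tend to $1$ as $\theta\to\infty$. At $\theta=1$ the discriminant is
non-zero, one root is finite and the other has a simple pole. The
smooth projective model of $C$ therefore has $2^k$ points above
$\theta=1$. A generic linear combination of the $x_s$ has a simple
pole at all but one of these points, and has no other poles. Hence
$C$ has degree $2^k-1$.

The row and column sums of layer $s$ are $\lambda_s$ and
$(s+1)\lambda_s$, so knowing the margins of a table in $Z$ is
equivalent to knowing $\lambda_1,\ldots,\lambda_k$ and
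$\sum_s\lambda_sx_s$. Thus $\pi|_Z$ is birationally equivalent to the
family of hyperplane sections of $C$, with one further parameter
which scales the equation of the hyperplane. The lemma now follows
from Theorem \ref{uniform} and Lemmas \ref{fields}(c) and
\ref{positive}.
\eproof

The next result gives a version over $\C$ of the four-cycle example
in \cite{GMS}.

\begin{lem}\label{C}
$\Alt(5)$ is involved in $\Gamma(C_4)$.
\end{lem}
\bproof
Number the variables in cyclic order and put $\sigma_j=(-1)^{i_j}$.
Then $U_{C_4}$ is spanned by $1$, the $\sigma_j$, and the components
of $e=(\sigma_1\sigma_2,\sigma_2\sigma_3,\sigma_3\sigma_4,
\sigma_4\sigma_1)$. The vector $e$ takes each of the values
$\pm h_1,\ldots,\pm h_4$ on exactly two cells, where the $h_k$ are
the mutually orthogonal vectors
$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).$$
Let $x_k,y_k$, $1\leq k\leq4$, be non-zero complex numbers such that
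$s=4x_ky_k$ does not depend on $k$. Let $p$ be the table which equals
$x_k$ where $e=h_k$, and $y_k$ where $e=-h_k$. We can write
$x_k=\exp(c+\beta_k)$ and $y_k=\exp(c-\beta_k)$, and then
$p=\exp(c+\frac14\sum_k\beta_k\,h_k\cdot e)$ belongs to $X$. We have
$\langle\sigma_j,p\rangle=0$ for all $j$,
$$\langle e,p\rangle=2\sum_k(x_k-y_k)h_k\qquad\mbox{and}\qquad
\langle1,p\rangle=2\sum_k(x_k+y_k).$$

Let $Z$ be the set of these tables with $x_k-y_k=\delta_k$, where
$\delta=(1,8,4,7)$. Putting $z_k=x_k+y_k$, we see that $Z$ is given
by the equations $z_k^2=s+\delta_k^2$ with $s\neq0$. Since the
$\delta_k^2$ are distinct, $Z$ is an irreducible curve. It contains a
positive table, obtained by taking $s$ and all $z_k$ positive. The
only non-constant part of $\pi|_Z$ is the function
$\phi=z_1+z_2+z_3+z_4$.

The poles of $\phi$ on the smooth projective model of $Z$ all lie
above $s=\infty$. There are eight points above $s=\infty$, indexed by
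the vectors $\eta\in\{\pm1\}^4$ up to an overall sign. At each of
them $\tau=s^{-1/2}$ is a local parameter,
$z_k=\eta_k\tau^{-1}(1+\delta_k^2\tau^2)^{1/2}$, and
$$\phi=\frac1\tau\sum_k\eta_k+\frac\tau2\sum_k\eta_k\delta_k^2
-\frac{\tau^3}8\sum_k\eta_k\delta_k^4+\cdots.$$
Five of these points have $\sum_k\eta_k\neq0$, so $\phi$ has degree
five. The other three have $\eta=h_2,h_3,h_4$, for which
$\sum_k\eta_k\delta_k^2$ equals $0,-96,-30$ respectively. When
$\eta=h_2$ we also have $\sum_k\eta_k\delta_k^4=1440$. Hence $\phi$
has one triple zero and two simple zeros, and $\Gamma(\phi)$ is a
transitive subgroup of $\Sym(5)$ which contains a 3-cycle. Such a
group contains $\Alt(5)$. We can now apply Lemma \ref{positive}.
\eproof

We will need one further configuration. It reduces to $T_3$ when two
binary variables are merged into a single variable with three levels.

\begin{lem}\label{two}
Suppose that a model $M$ has two gaps $\{a,b,c\}$ and $\{a,b,d\}$,
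and that $c$ and $d$ are adjacent. Then $\Gamma(M)$ is not solvable.
\end{lem}
\bproof
By Corollary \ref{minor} we may assume that $V=\{a,b,c,d\}$ and that
all variables are binary. Then $U_M$ is spanned by the monomials
$\prod_{v\in F}i_v$ with $F\in\Delta$. We apply Lemma \ref{face} with
$w=i_ci_d$. The monomials which do not vanish on $R_0$ correspond to
the proper subsets of the two gaps, so $U_0$ is spanned by
$$1,\ i_a,\ i_b,\ i_ai_b,\ i_c,\ i_d,\ i_ai_c,\ i_ai_d,\ i_bi_c,\
i_bi_d.$$
The pair $(i_c,i_d)$ takes three values on $R_0$, and every function
of it is a linear combination of $1,i_c,i_d$. Hence
$(R_0,U_0)=T_3$, and $\Sym(7)$ is involved in $\Gamma(M)$ by Lemma
\ref{T}.
\eproof

\section{Separations and cones}

A model $M$ is obtained by {\em gluing} $M_1$ and $M_2$ along $S$ if
$M_1$ and $M_2$ are induced on sets $V_1,V_2$ with $V_1\cup V_2=V$,
every face of $M$ is contained in $V_1$ or in $V_2$, and
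$S=V_1\cap V_2$ is a face. We allow $S$ to be empty. A {\em cone}
over a model $M_1$ is obtained by adding a new variable $v$, with any
number of levels, and adding $F\cup\{v\}$ as a face for every face
$F$ of $M_1$. In statistical language, a cone stratifies $M_1$ by
$v$. The effect of these operations on the estimate is well known
\cite{Hab,Lau}. We include the short proof.

\begin{lem}\label{glue}
Let $u$ be a positive table for a model $M$.\\
(a) Suppose that $M$ is obtained by gluing $M_1$ and $M_2$ along $S$,
and let $p_j$ be the estimate for $u_{V_j}$ in $M_j$. Then
$\hat u(i)=p_1(i_{V_1})\,p_2(i_{V_2})/u_S(i_S)$, and $p_j$ is the
margin of $\hat u$ on $V_j$.\\
(b) Suppose that $M$ is a cone over $M_1$ with new variable $v$. Then
each slice of $\hat u$ on which $i_v$ is constant is the estimate in
$M_1$ for the corresponding slice of $u$.
\end{lem}
\bproof
In (a), the logarithm of the given table lies in $U_M\otimes\R$.
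Since $S$ is a face, $p_1$ and $p_2$ both have margin $u_S$ on $S$.
It follows that the given table has margin $p_j$ on $V_j$, and so
agrees with $u$ on every face. It equals $\hat u$ by the uniqueness
in Birch's theorem. In (b), $U_M$ is the direct sum of one copy of
$U_{M_1}$ for each level of $v$, so the conditions which define
$\hat u$ apply to each slice separately.
\eproof

\section{A family of radically solvable models}

Let $\F$ be the smallest family of models which contains the
saturated models and Bartlett's model, and is closed under gluing and
taking cones.

\begin{lem}\label{construct}
Every model in $\F$ is radically solvable.
\end{lem}
\bproof
We have $\hat u=u$ for a saturated model, and $\hat u=u+t\epsilon$
with $t$ a root of the cubic (\ref{cubic}) for Bartlett's model.
Margins and slices of a generic table are generic, so the result
follows by induction from Lemma \ref{glue}.
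\eproof

We will use the standard fact that the maximal cliques of a chordal
graph can be ordered as $Q_1,\ldots,Q_m$ in such a way that, for each
$j\geq2$, the set
\begin{equation}\label{rip}
S_j=Q_j\cap(Q_1\cup\cdots\cup Q_{j-1})
\end{equation}
is contained in one of $Q_1,\ldots,Q_{j-1}$, see
\cite[Chapter 2]{Lau}. For a gap $T$, let $N(T)$ be the set of
vertices outside $T$ which are adjacent to every vertex of $T$. We
are now ready to prove our characterisation.

\begin{thm}\label{main}
The following statements are equivalent for a model $M$.\\
(a) $M$ is radically solvable.\\
(b) $\Gamma(M)$ is a solvable group.\\
(c) The graph of $M$ is chordal, each maximal clique contains at most
one gap, and each gap consists of three binary variables and lies in
only one maximal clique.\\
(d) $M$ belongs to $\F$.
\end{thm}
\bproof
Lemma \ref{construct} shows that (d) implies (a), and Lemmas
\ref{fields}(a) and \ref{generic} show that (a) implies (b).

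Suppose that (b) holds. By Corollary \ref{minor}, every minor of $M$
has a solvable Galois group.

\begin{claim}\label{c1}
The graph of every minor of $M$ is chordal.
\end{claim}
\bproof
An induced cycle of length $k\geq4$ contains no triangle, so it gives
a minor $C_k$ when we reduce its variables to two levels. Contracting
$k-4$ edges then gives $C_4$, and this contradicts Lemma \ref{C}.
\eproof

\begin{claim}\label{c2}
Every gap of $M$ consists of three binary variables.
\end{claim}
\bproof
A gap of size $k\geq4$ gives a minor $B_k$, and a gap of size three
with a non-binary variable gives a minor $T_3$. These have
non-solvable groups by Lemmas \ref{B} and \ref{T}.
\eproof

\begin{claim}\label{c3}
If $T$ is a gap of $M$, then $T\cup N(T)$ is a clique which contains
no other gap.
\end{claim}
\bproof
Let $T=\{a,b,c\}$ and $v\in N(T)$. If $\{a,b,v\}$ were not a face
then it would be a gap, contrary to Lemma \ref{two}. By symmetry,
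every triple with two vertices in $T$ and one in $N(T)$ is a face.

Let $v,x$ be distinct vertices of $N(T)$. We have just shown that
$v,b,x,c$ is a cycle in the link of $a$, and $bc$ is not an edge of
this link. By Claim \ref{c1}, $vx$ must be an edge of the link. Hence
$\{a,v,x\}$ is a face, and the same holds with $b$ or $c$ in place of
$a$. Thus $T\cup N(T)$ is a clique, and every triple in it which
meets both $T$ and $N(T)$ is a face.

By Claim \ref{c2}, any other gap in $T\cup N(T)$ is a triple
$T'=\{v,x,y\}\subseteq N(T)$. In this case $T$ and $T'$ are the only
minimal non-faces contained in $T\cup T'$. Taking the link of $a$ and
then the link of $v$, we obtain a minor in which $b,x,c,y$ is an
induced cycle. This contradicts Claim \ref{c1}.
\eproof

Every clique which contains $T$ is a subset of $T\cup N(T)$. Claim
\ref{c3} therefore shows that $T\cup N(T)$ is the only maximal clique
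containing $T$, and that it contains no other gap. Together with
Claims \ref{c1} and \ref{c2}, this proves (c).

It remains to show that (c) implies (d). Order the maximal cliques as
in (\ref{rip}). The model induced on $Q_j$ is saturated if $Q_j$
contains no gap. Otherwise it has a single minimal non-face,
consisting of three binary variables, and so is obtained from
Bartlett's model by repeatedly taking cones. In either case it
belongs to $\F$. Each $S_j$ lies in two maximal cliques, so it
contains no gap and is a face. Any clique contained in
$Q_1\cup\cdots\cup Q_j$ lies in one of $Q_1,\ldots,Q_j$: if $l$ is
the least index for which it lies in $Q_l$ and $l>j$, then it lies in
$S_l$ and hence in an earlier clique, which is impossible. It follows
that the model induced on $Q_1\cup\cdots\cup Q_j$ is obtained by
gluing the models induced on $Q_1\cup\cdots\cup Q_{j-1}$ and on $Q_j$
along $S_j$. Hence $M\in\F$ by induction.
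\eproof

This proof gives an explicit formula for the estimate when $M\in\F$.
By Lemma \ref{glue} we have
\begin{equation}\label{formula}
\hat u=\prod_{j=1}^mp_j\Big/\prod_{j=2}^mu_{S_j},
\end{equation}
where $p_j$ is the margin of $\hat u$ on $Q_j$. If $Q_j$ is a face
then $p_j=u_{Q_j}$. If $Q_j=T\cup N(T)$ for a gap $T$, then each
choice of levels for $N(T)$ determines a $2\times2\times2$ slice $y$
of $u_{Q_j}$, and the corresponding slice of $p_j$ is $y+t\epsilon$
for a root $t$ of $f_y$. The total number of cubics is
$$h(M)=\sum_{T}\prod_{v\in N(T)}r_v,$$
where the sum is over the gaps of $M$. Our next result shows that
these cubics are independent of each other.

\begin{thm}\label{group}
If $M\in\F$ then $\Gamma(M)$ is the direct product of $h(M)$ copies
of $\Sym(3)$.
\end{thm}
\bproof
Put $h=h(M)$ and regard the entries of $u$ as indeterminates. By
Lemma \ref{generic} and (\ref{formula}), $\C(W)$ is generated over
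$\C(u)$ by one root of each of the $h$ cubics. The entries of each
slice $y$ are linearly independent linear forms in $u$, so each cubic
has Galois group $\Sym(3)$ over $\C(u)$ by Lemmas \ref{B} and
\ref{fields}(c). Thus $\Gamma(M)$ is a subgroup of $\Sym(3)^h$ which
maps onto every factor.

The discriminant $D(y)$ of $f_y$ is homogeneous of degree ten, is not
a square, and is unchanged by permutations of the even cells or of
the odd cells. Let $D_0$ be the product of its irreducible factors of
odd multiplicity. Then $D_0$ is square-free and homogeneous of
positive even degree. By a {\em transfer} between two cells we mean
adding an arbitrary number to one entry and subtracting it from the
other. Suppose that $D_0$ is invariant under transfers between some
even cell and some odd cell. By symmetry this holds for every such
pair, so $D_0$ is a polynomial in $\sum_iy(i)$. This is impossible
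for a square-free homogeneous polynomial of degree at least two.

Now consider any non-empty set of our cubics. Choose a member $f_y$
which belongs to a clique $Q_j$ with $j$ as large as possible. The
gap in $Q_j$ has a vertex $c$ which lies in no earlier clique, since
it is not contained in $S_j$ (we put $S_1=\emptyset$). Choose two
cells of $M$ which differ only at $c$ and which contribute to the
slice $y$. A transfer between them does not change the other cubics
in our set, or the irreducible factors of their discriminants. It
acts on $y$ as a transfer between an even and an odd cell, so it
changes some irreducible factor of $D_0(y)$. This factor occurs to an
odd power in the product of the discriminants of our set. Hence no
such product is a square in $\C(u)$.

It follows that the sign map takes $\Gamma(M)$ onto $\{\pm1\}^h$. For
each factor, we can therefore find an element of $\Gamma(M)$ which is
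odd in that factor alone. Its cube is a transposition in that factor
and the identity in all others, and the conjugates of this cube
generate the whole factor. Hence $\Gamma(M)=\Sym(3)^h$.
\eproof

We close with some consequences. The first specialises condition (c)
of Theorem \ref{main} to three familiar classes. Logistic regression
of a response $z$ on a set $P$ of categorical predictors, with
interaction terms given by a complex $\Sigma$ on $P$, is the model
whose faces are the subsets of $P$ and the sets $F\cup\{z\}$ with
$F\in\Sigma$. Its graph is complete, and its gaps are the sets
$F\cup\{z\}$ where $F$ is a minimal non-face of $\Sigma$.

\begin{cor}
(a) A model whose faces are the cliques of a graph $G$ is radically
solvable if and only if $G$ is chordal.\\
(b) A model whose faces have size at most two is radically solvable
if and only if its graph is chordal, contains no $K_4$, and has only
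binary variables in its triangles.\\
(c) A logistic regression is radically solvable if and only if either
$P\in\Sigma$, or $\Sigma$ has exactly one minimal non-face, this is a
pair $\{a,b\}$, and $a,b,z$ are all binary.
\end{cor}

The second shows that the equations become rapidly harder as the
numbers of levels grow.

\begin{cor}\label{levels}
Suppose that $M$ is not decomposable and that every variable has at
least $k\geq2$ levels. Then $\Sym(2^k-1)$ is involved in $\Gamma(M)$.
In particular, a model is quadratically solvable if and only if it is
decomposable.
\end{cor}
\bproof
The model has a gap or an induced cycle of length at least four.
Restrict to its vertex set, leave $k$ levels at one vertex $v$ and
make the others binary. Taking links of vertices other than $v$ in
the first case, or contracting edges not incident with $v$ in the
second, we obtain $T_k$ as a minor. The first assertion follows from
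Corollary \ref{minor} and Lemma \ref{T}. Taking $k=2$, we see that
$\Gamma(M)$ is not a 2-group when $M$ is not decomposable. When $M$
is decomposable, (\ref{formula}) is a rational formula for $\hat u$.
\eproof

When $k\geq3$, the simple group $\Alt(2^k-1)$ cannot be involved in
the Galois group of a tower of extensions which all have degree less
than $2^k-1$. Thus any exact computation of the estimate by
successively solving polynomial equations must include an equation of
degree at least $2^k-1$. This is a lower bound on the Galois width of
\cite{Du}.

The third consequence concerns actual counts in place of generic
tables.

\begin{cor}
Suppose that $M\notin\F$. Among the tables $u$ with entries in
$\{1,2,\ldots,H\}$, the proportion for which $\Q(\hat u):\Q$ is
radically solvable tends to zero as $H\to\infty$.
\end{cor}
\bproof
Choose a linear form $\alpha(p)$ with rational coefficients which
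generates $\Q(W)$ over $\Q(\rho)$. Let $f(u,x)$ be its minimum
polynomial, with denominators cleared. Then $f(u,\alpha(p))$ vanishes
on $W$, so $f(u,\alpha(\hat u))=0$ for every positive table $u$. The
Galois group of $f$ is not solvable, by Theorem \ref{main} and Lemma
\ref{generic}. By Hilbert's irreducibility theorem in the form given
in \cite{Co}, the proportion of our tables for which $f(u,x)$ is
irreducible over $\Q$ and has this same Galois group tends to one.
For these tables, $\alpha(\hat u)$ lies in no radical extension of
$\Q$.
\eproof

We have not determined $\Gamma(M)$ for all models outside $\F$. We do
not know whether it is the full symmetric group whenever $M$ is
neither a cone nor obtained by gluing two smaller models. Lemma
\ref{B} shows that this holds for the models $B_k$.

\begin{thebibliography}{99}

\bibitem{ADMV} C. Am\'endola, R.A. Dinu, M. Micha{\l}ek and M.
Vodi\v{c}ka, On the maximum likelihood degree for Gaussian graphical
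models, arXiv:2410.07007.

\bibitem{AOW} C. Am\'endola, J. Oldekop and M. Wiesmann, The maximum
likelihood degree of toric models is monotonic, preprint, 2025.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P.A. Griffiths and J.
Harris, {\em Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem{Bar} M.S. Bartlett, Contingency table interactions, {\em
Suppl. J. Roy. Statist. Soc.} 2 (1935), 248--252.

\bibitem{BS} D.I. Bernstein and S. Sullivant, Unimodular binary
hierarchical models, {\em J. Combin. Theory Ser. B} 123 (2017),
97--125.

\bibitem{Bir} M.W. Birch, Maximum likelihood in three-way contingency
tables, {\em J. Roy. Statist. Soc. Ser. B} 25 (1963), 220--233.

\bibitem{Co} S.D. Cohen, The distribution of Galois groups and
Hilbert's irreducibility theorem, {\em Proc. London Math. Soc.} 43
(1981), 227--250.

\bibitem{Du} T. Duff, A Galois-theoretic complexity measure for
solving systems of algebraic equations, arXiv:2503.17884.

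\bibitem{GMS} D. Geiger, C. Meek and B. Sturmfels, On the toric
algebra of graphical models, {\em Ann. Statist.} 34 (2006),
1463--1492.

\bibitem{Hab} S.J. Haberman, {\em The Analysis of Frequency Data},
University of Chicago Press, 1974.

\bibitem{Har} J. Harris, Galois groups of enumerative problems, {\em
Duke Math. J.} 46 (1979), 685--724.

\bibitem{JO} B. Jackson and J.C. Owen, Radically solvable graphs,
arXiv:1207.1580.

\bibitem{Lang} S. Lang, {\em Algebra}, revised third edition,
Springer, 2002.

\bibitem{Lau} S.L. Lauritzen, {\em Graphical Models}, Oxford
University Press, 1996.

\end{thebibliography}
\end{document}
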